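# CLOSED SEMI-ALGEBRAIC SETS VIA ORDERED INFINITESIMALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether an arbitrary semi-algebraic set is closed, or compact, is complete for the universal theory of the reals. This follows from showing that nested topological closures can be eliminated from the existential theory of the reals in polynomial time.

*2020 Mathematics Subject Classification.* 14P10, 68Q17, 68Q15, 03C10.

## 1. Introduction

A closed semi-algebraic set need not look closed: it may be described with strict inequalities, and the definition of closedness has three alternating blocks of quantifiers. Bürgisser and Cucker showed that for *basic* sets, given by a conjunction of sign conditions, the problem is nevertheless complete for the universal theory of the reals $\forall\mathbb R$ [BC, Theorem 6.15 and Corollary 9.4]. Their argument does not cover arbitrary Boolean combinations. The question of whether closedness of a *general* semi-algebraic set can be decided in $\forall\mathbb R$ is listed as open by Schaefer and Štefankovič [SS2, §4], [SS3], and in the compendium [SCM, (A39)].

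We answer it here, both in the Turing model and in the Blum–Shub–Smale (BSS) model. In the latter, the relevant classes are the classes $H\exists$ and $H\forall$ of [BC], where $H$ is the quantifier "for all small enough positive values" (see §2).

The answer comes from the study of *closure expressions*. These are built from quantifier-free descriptions by unions, intersections, products, projections and topological closures, nested to any depth (Definition 3.1). Each closure hides an alternation $\forall\varepsilon\,\exists y$, so the first order description of such a set has an unbounded number of alternations. Some expressions with a single level of closures were known to be tractable: membership of a given point in a closure [BC], and the vanishing of the distance between two sets [SS1]. We first show that nesting costs nothing.

**Theorem 1.1.** *Deciding whether a closure expression defines a non-empty set is $\exists\mathbb R$-complete in the Turing model, and $H\exists$-complete in the BSS model.*

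In what follows a set $S\subset\mathbb R^n$ is given either by an arbitrary quantifier-free formula or by an algebraic circuit. Let $\partial S:=\operatorname{cl}(S)\setminus S$ be its *frontier*, and let $\partial^kS$ be the $k$-th iterate.

**Corollary 1.2.** *Given $S$ and an integer $k\ge1$ in unary, deciding whether $\partial^kS=\emptyset$ is in $\forall\mathbb R$ in the Turing model, and in $H\forall$ in the BSS model.*

Theorem 1.1 applies to mappings too. The upper bound for continuity in [BC] uses an iterated quantifier $H$. We find the exact class in the BSS model.

**Corollary 1.3.** *The following problems are $H\forall$-complete in the BSS model, and $\forall\mathbb R$-complete in the Turing model:*

(a) *whether the mapping computed by an algebraic circuit is continuous;*

(b) *whether a polynomial mapping, given by a circuit with operations $+,-,\times$, is proper.*

The upper bounds are proved in §4 and the lower bounds in §5. We can now settle the question raised above.

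**Theorem 1.4.** *Each of the problems of deciding whether a semi-algebraic set is closed, open, compact, or locally closed is $\forall\mathbb R$-complete in the Turing model, and $H\forall$-complete in the BSS model.*

*Proof.* The set $S$ is closed if and only if $\partial S=\emptyset$. It is open if and only if its complement is closed. It is locally closed if and only if $\partial S$ is closed, that is, $\partial^2S=\emptyset$. Corollary 1.2 gives the upper bound in these three cases.

For compactness, consider
$$U:=\{0\}\cap\operatorname{cl}\{s\in\mathbb R\mid \exists x\in S,\ s(1+\|x\|^2)=1\},$$
which is non-empty exactly when $S$ is unbounded. Then $S$ fails to be compact if and only if $(\partial S\times\mathbb R)\cup(\mathbb R^n\times U)$ is non-empty. This set is given by a closure expression of polynomial size (see §4.1), so Theorem 1.1 applies. The lower bounds are in Proposition 5.2. □

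The proof of Theorem 1.1 has two steps. First, each closure is replaced by a tolerance and each strict inequality by a threshold, with two new infinitesimal scales for every level of nesting. Thresholds of this kind define the compact approximations of Gabrielov and Vorobjov [GV], and towers of infinitesimals are a standard tool in [BPR]. The new point is an order of the scales for which the replacement is compatible with all our operations simultaneously (Proposition 4.1).

Second, one weight vector selects the dominant vertex of every Newton polyhedron involved, so that all the scales become powers of a single one. In particular, iterating the quantifier $H$ does not enlarge $H\exists$ or $H\forall$ (Corollary 2.4). In the Turing model, the last infinitesimal is replaced by a doubly exponentially small number obtained by repeated squaring, as in [Ko], [BC] and [SS1].

## 2. The infinitesimal quantifier

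Formulas are written in the language of ordered rings, and their polynomials may be given by circuits with operations $+,-,\times$. In the Turing model the constants are integers in binary. In the BSS model they are real numbers, each of size one.

By introducing a variable for each gate, an existential formula of size $L$ is transformed into an equivalent one with $O(L)$ variables and polynomials of degree at most 2. It can also be transformed in polynomial time into the form $\exists x\ f=0$ with $\deg f\le4$, see [BCSS].

An *algebraic circuit* may also contain divisions and sign tests. We agree that division by zero returns zero; other conventions can be simulated by sign tests. The graph of the mapping computed by a circuit has an existential description of polynomial size, again with one variable per gate. So do the set accepted by the circuit and the complement of that set.

The class $\exists\mathbb R$ consists of the problems which reduce in polynomial time to deciding existential sentences with integer constants. The class $\forall\mathbb R$ consists of their complements.

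**Definition 2.1.** [BC] We write $H\tau\,\Psi(\tau)$ for
$$\exists\mu>0\ \ \forall\tau\in\,]0,\mu[\ \ \Psi(\tau).$$
Let $\mathrm{INF}$ be the problem of deciding $H\tau\,\Psi(\tau)$ for a given existential formula $\Psi$. In the BSS model, $H\exists$ is the class of problems which reduce to $\mathrm{INF}$ in polynomial time, and $H\forall$ is the class of their complements. The classes $H^k\exists$ and $H^k\forall$ are defined in the same way, with $k$ successive quantifiers $H$.

By the real Cook–Levin theorem [BCSS], this agrees with the definition by machines in [BC]. A semi-algebraic subset of $\mathbb R$ either contains or avoids some interval $]0,\mu[$. Hence $H$ commutes with negation, as well as with conjunction.

We use effective quantifier elimination in the following form, which is the case of one block in [BPR, Theorem 14.16].

**Theorem 2.2.** *There is an integer constant $c\geq 1$ with the following property. Every existential formula $\Psi$ of size $L$ is equivalent to a quantifier-free formula whose polynomials have degree less than $N:=2^{cL^2}$. In the Turing model, their coefficients can be taken to be integers of absolute value at most $2^N$.*

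Put $R_0:=\mathbb R$, and let $R_{j+1}:=R_j\langle t_j\rangle$ be the real closed field of algebraic Puiseux series in $t_j$ over $R_j$. Thus $t_j$ is positive and smaller than every positive element of $R_j$. By the transfer principle, a first order sentence with parameters in $R_j$ has the same truth value in $R_j$ and in $R_m$, for every $m\ge j$.

We say that $a\in R_m$ is *bounded over $R_j$* if $|a|\le b$ for some $b\in R_j$. There is then a unique element $\lim_j a\in R_j$ such that $|a-\lim_ja|$ is smaller than every positive element of $R_j$. It is obtained by taking the constant terms successively in $t_{m-1},\dots,t_j$. The mapping $\lim_j$ is a ring homomorphism which fixes $R_j$ and preserves weak inequalities, see [BPR, Chapter 2]. We apply it to vectors coordinatewise.

**Proposition 2.3.** *Let $\Psi(T_0,\dots,T_{m-1})$ be an existential formula of size $L$, and let $N=2^{cL^2}$. The following are equivalent:*

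(a) *$\Psi(t_0,\dots,t_{m-1})$ holds in $R_m$;*

(b) *$HT_0\cdots HT_{m-1}\ \Psi(T_0,\dots,T_{m-1})$;*

(c) *$H\tau\ \Psi(\tau,\tau^N,\dots,\tau^{N^{m-1}})$.*

*In the Turing model they are also equivalent to:*

(d) *$\Psi(\tau,\tau^N,\dots,\tau^{N^{m-1}})$ holds for $\tau=2^{-4N}$.*

*The formulas in* (c) *and* (d) *have existential forms which can be computed from $\Psi$ in polynomial time.*

*Proof.* Replace $\Psi$ by the quantifier-free formula of Theorem 2.2, and let $Q=\sum_\alpha q_\alpha T^\alpha$ be one of its non-zero polynomials. Consider the linear form
$$l(\alpha):=\alpha_0+N\alpha_1+\dots+N^{m-1}\alpha_{m-1}.$$
All exponents are less than $N$, so $l$ is injective on the support of $Q$. Its minimum on the Newton polyhedron of $Q$ is therefore attained at a single vertex $\alpha$. Let $\sigma(Q)$ be the sign of $q_\alpha$. It suffices to show that $Q$ has the sign $\sigma(Q)$ in each of the four situations.

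(a) Let $\beta\ne\alpha$ be in the support, and let $j$ be the largest index with $\beta_j\ne\alpha_j$. Since $l(\alpha)<l(\beta)$, we have $\beta_j>\alpha_j$. Hence $t^\beta/t^\alpha$ is the product of a positive power of $t_j$ and an element of $R_j$. It is smaller than every positive real number, so the term $q_\alpha t^\alpha$ dominates.

(b) Write $Q=T_{m-1}^e(Q_0+T_{m-1}Q_1)$, where $Q_0\ne0$ does not depend on $T_{m-1}$. Then $\sigma(Q_0)=\sigma(Q)$. At any point where $Q_0\neq0$, the polynomial $Q$ has the sign of $Q_0$ for all small $T_{m-1}>0$. We conclude by induction on $m$.

(c) After the substitution, $Q$ becomes $\sum_\beta q_\beta\tau^{l(\beta)}$. The exponents are distinct, and the lowest term is $q_\alpha\tau^{l(\alpha)}$.

(d) We have $|q_\alpha|\ge1$. The sum of the other terms has absolute value at most
$$2^N\,\frac{\tau^{l(\alpha)+1}}{1-\tau}<\tau^{l(\alpha)}.$$

Finally, each power $\tau^{N^{j+1}}$ is obtained from $\tau^{N^j}$ by $cL^2$ squarings. The number $2^{-4N}$ is obtained from $1/2$ by $cL^2+2$ squarings. Each squaring needs one new variable and one equation. □

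The exponent $N$ depends only on the size of $\Psi$, and not on the values of its constants. This is why the equivalence of (b) and (c) is available in the BSS model.

**Corollary 2.4.** *In the BSS model, $H^k\exists=H\exists$ and $H^k\forall=H\forall$ for every $k\ge1$.* □

The case $m=1$ of Proposition 2.3 also recovers the result of [BC] that $\mathrm{INF}$ is $\exists\mathbb R$-complete in the Turing model. All our reductions work in both models, so it will be enough to compare each problem with $\mathrm{INF}$.

## 3. Closure expressions and their relaxations

**Definition 3.1.** A *closure expression* is a finite tree. Its leaves, called *atoms*, are quantifier-free formulas, each defining a subset of some $\mathbb R^n$. Its other nodes are the following operations:

(a) the union or the intersection of two subsets of the same space;

(b) the product of two sets;

(c) the image under a coordinate mapping $\pi(x)=(x_{i_1},\dots,x_{i_r})$;

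(d) the Euclidean closure in the ambient space.

The *depth* of an expression is the largest number of closures on a path from the root to a leaf.

An expression $E$ translates into a first order formula, so it defines a set $E(R)$ over each real closed field $R\supset\mathbb R$. The transfer principle applies to this formula. Every set with an existential description is the projection of an atom.

Fix an expression of depth $k$, and put $m:=2k+1$. We say that a subexpression has *level* $i=2j$ if exactly $j$ closures lie strictly above it in the tree. The whole expression has level 0.

**Definition 3.2.** To a subexpression $E$ of level $i$ we associate an existential formula $\Phi_E(x)$ with parameters among $t_i,\dots,t_{m-1}$, called its *relaxation*.

(a) If $E$ is an atom $\varphi(x)$ involving the polynomials $f_1,\dots,f_s$, then
$$\Phi_E(x):=\ \varphi(x)\ \wedge\ \|x\|\le t_i^{-1}\ \wedge\ \bigwedge_{r=1}^s\big(f_r(x)=0\ \vee\ |f_r(x)|\ge t_i\big).\tag{1}$$

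(b) For unions, intersections, products and coordinate images, we apply the same operation to the sets defined by the relaxations.

(c) If $E=\operatorname{cl}(D)$, so that $D$ has level $i+2$, then
$$\Phi_E(x):=\ \|x\|\le t_i^{-1}\ \wedge\ \exists y\ \big(\|x-y\|\le t_{i+1}\ \wedge\ \Phi_D(y)\big).\tag{2}$$

**Remark 3.3.** Norms and absolute values are removed by squaring, and denominators by multiplication. The quantifiers occur only under $\wedge$ and $\vee$, so they can be moved to the front after renaming. Each subexpression is used once. Thus $\Phi_E$ is an existential formula which can be computed from $E$ in polynomial time.

## 4. Proof of Theorem 1.1 and some consequences

We write $\Phi_E(R_m)$ for the set defined by the relaxation over $R_m$. The next statement says that it contains the original set over one field, and specialises into the original set over the next field.

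**Proposition 4.1.** *Let $E$ be a subexpression of level $i$. Then:*

(A) *$E(R_i)\subset\Phi_E(R_m)$;*

(B) *every $x\in\Phi_E(R_m)$ is bounded over $R_{i+1}$, and $\lim_{i+1}x\in E(R_{i+1})$.*

*Proof.* We argue by induction on the tree.

*Atoms.* Let $x\in E(R_i)$. Its norm and the values $f_r(x)$ belong to $R_i$, and $t_i$ is smaller than every positive element of $R_i$. Hence (1) holds, which proves (A).

Now let $x$ satisfy (1). It is bounded by $t_i^{-1}\in R_{i+1}$, so $x_0:=\lim_{i+1}x$ is defined. For each $r$ we have one of
$$f_r(x)=0,\qquad f_r(x)\ge t_i,\qquad f_r(x)\le-t_i.$$
Each of these relations is preserved by $\lim_{i+1}$, because this mapping fixes $t_i$ and the coefficients of $f_r$. Thus $f_r(x_0)$ and $f_r(x)$ have the same sign for every $r$. It follows that $\varphi(x_0)$ holds, which proves (B).

*Unions, intersections, products and images.* The operands have the same level as $E$, and (A) follows at once. For unions and products, so does (B). For an intersection, a point $x$ satisfies both relaxations, so its limit $\lim_{i+1}x$ belongs to both operands over $R_{i+1}$.

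If $E=\pi(D)$ and $x\in\Phi_E(R_m)$, then $x=\pi(z)$ for some $z\in\Phi_D(R_m)$. By induction, all the coordinates of $z$ are bounded over $R_{i+1}$, including those forgotten by $\pi$. Hence
$$\lim\nolimits_{i+1}x=\pi(\lim\nolimits_{i+1}z)\in E(R_{i+1}).$$

*Closures.* Let $E=\operatorname{cl}(D)$ and $x\in E(R_i)$. Then $\|x\|\le t_i^{-1}$. By transfer, $x$ belongs to the closure of $D(R_{i+2})$. Since $t_{i+1}$ is a positive element of $R_{i+2}$, there is $y\in D(R_{i+2})$ with $\|x-y\|\le t_{i+1}$. Statement (A) for $D$, which has level $i+2$, gives $y\in\Phi_D(R_m)$. So (2) holds.

Conversely, let $x$ satisfy (2) with witness $y$. Then $x$ is bounded over $R_{i+1}$, and we put $x_0:=\lim_{i+1}x$. Statement (B) for $D$ gives
$$y_0:=\lim\nolimits_{i+3}y\in D(R_{i+3}).$$
Each of the three numbers $\|x_0-x\|$, $\|x-y\|$, $\|y-y_0\|$ is smaller than every positive element of $R_{i+1}$. Hence, for every positive $r\in R_{i+1}$, the sentence
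$$\exists z\ \big(z\in D\ \wedge\ \|z-x_0\|<r\big)$$
holds in $R_{i+3}$. Its parameters lie in $R_{i+1}$, so it holds in $R_{i+1}$. This shows that $x_0$ belongs to the closure of $D(R_{i+1})$. □

*Proof of Theorem 1.1.* Apply Proposition 4.1 to the whole expression $E$. If $E(\mathbb R)\neq\emptyset$, then $\Phi_E(R_m)\ne\emptyset$ by (A). If $\Phi_E(R_m)\ne\emptyset$, then $E(R_1)\ne\emptyset$ by (B), and $E(\mathbb R)\ne\emptyset$ by transfer. Therefore
$$E(\mathbb R)\ne\emptyset\iff \exists x\,\Phi_E(x)\ \text{ holds in }R_m.$$
By Remark 3.3 and Proposition 2.3, the right hand side reduces in polynomial time to $\mathrm{INF}$.

In the other direction, $H\tau\,\Psi(\tau)$ holds if and only if the set
$$\{0\}\cap\operatorname{cl}\{\tau>0\mid\Psi(\tau)\}$$
is non-empty. This set is given by a closure expression. □

**4.1. Proof of Corollary 1.2.** Let $S_j:=S$ for $j$ even, and $S_j:=\mathbb R^n\setminus S$ for $j$ odd. Both sets have existential descriptions of polynomial size. We claim that
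$$\partial^jS=\operatorname{cl}(\partial^{j-1}S)\cap S_j\qquad(j\ge1),\tag{3}$$
where $\partial^0S=S$.

For $j=1$ this is the definition. If (3) holds for $j$, then $\operatorname{cl}(\partial^jS)\subset\operatorname{cl}(\partial^{j-1}S)$. A point of $\operatorname{cl}(\partial^jS)$ therefore lies outside $\partial^jS$ exactly when it lies outside $S_j$. This gives (3) for $j+1$.

Formula (3) uses $\partial^{j-1}S$ only once. It thus gives a closure expression for $\partial^kS$ of size polynomial in $k$ and in the size of the description of $S$. We conclude by Theorem 1.1. □

**4.2. The upper bounds in Corollary 1.3.** Let $F:\mathbb R^n\to\mathbb R^p$ be computed by a circuit. The mapping
$$\theta(v):=\frac{(v,1)}{1+\|v\|^2}$$
is a homeomorphism of $\mathbb R^p$ onto a bounded subset of $\mathbb R^{p+1}$. So $F$ is continuous if and only if the bounded mapping $\theta\circ F$ is continuous.

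Let $\Gamma$ be the graph of $\theta\circ F$. A bounded mapping is discontinuous at a point exactly when it has a cluster value there which differs from its value. Thus $F$ is discontinuous if and only if
$$\{(x,u,x',u')\in\Gamma\times\operatorname{cl}(\Gamma)\mid x=x',\ u\ne u'\}\ne\emptyset.$$

A polynomial mapping $F$ is proper if and only if its set of non-properness (see [Je]) is empty. This set is
$$\Big\{v\ \Big|\ (v,0)\in\operatorname{cl}\big\{(F(x),s)\mid s(1+\|x\|^2)=1\big\}\Big\}.$$
Both sets are given by closure expressions of polynomial size, so Theorem 1.1 applies. □

## 5. Lower bounds and examples

The lower bounds for closedness and compactness are already in [BC]. We obtain all our lower bounds from one normal form, which is another consequence of Proposition 2.3.

**Lemma 5.1.** *From an instance of $\mathrm{INF}$ one can compute in polynomial time a circuit for a polynomial $g(\tau,y)$, and a power of two $M$ written in binary, such that:*

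(a) *for a positive instance, there is a sequence $(\tau_l,y_l)\to(0,0)$ with $\tau_l>0$ and $g(\tau_l,y_l)=0$;*

(b) *for a negative instance, there is $\tau_*>0$ such that $g(\tau,y)^2\ge\tau^M$ whenever $0<\tau\le\tau_*$ and $\|y\|\le1/\tau$.*

*Proof.* We may assume that the instance is $H\tau\,\exists x\ f(\tau,x)=0$, with $\deg f\le4$. It is equivalent to
$$HT_0\,HT_1\,\exists x\ \big(f(T_0,x)=0\ \wedge\ T_1^2\|x\|^2\le1\big).$$
Let $N$ be the exponent which Proposition 2.3 assigns to this formula, and put
$$g(\tau,y):=\tau^{8N}f(\tau,\tau^{-2N}y).$$
This is a polynomial, and repeated squaring gives a circuit of polynomial size for it.

For a positive instance and all small $\tau>0$, the polynomial $f(\tau,\cdot)$ has a zero $x$ with $\|x\|\le\tau^{-N}$. Then $y=\tau^{2N}x$ is a zero of $g(\tau,\cdot)$ with $\|y\|\le\tau^N$. This proves (a).

For a negative instance and all small $\tau>0$, the polynomial $g(\tau,\cdot)$ has no zero. Its square then has a positive minimum on the ball $\|y\|\le1/\tau$. Hence
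$$HT_0\,HT_1\,\exists y\ \big(T_0^2\|y\|^2\le1\ \wedge\ g(T_0,y)^2<T_1\big)$$
is false. Let $M$ be the exponent which Proposition 2.3 assigns to this second formula; it depends only on the size of the formula. The equivalence of (b) and (c) in that proposition proves (b). □

**Proposition 5.2.** *The complement of $\mathrm{INF}$ reduces in polynomial time to each of the problems in Theorem 1.4 and Corollary 1.3.*

*Proof.* Let $g$ and $M$ be as in Lemma 5.1, and consider
$$Z:=\{(\tau,y)\mid 0<\tau\le1,\ \|y\|\le1,\ g(\tau,y)=0\}.$$
For a positive instance, the origin belongs to $\partial Z$. For a negative instance, $Z$ is contained in $\{\tau\ge\tau_*\}$ and is therefore compact. This settles closedness and compactness, and openness follows by taking the complement.

For local closedness, take
$$W:=(Z\times\,]0,\infty[)\cup\{0\}.$$
For a negative instance, $Z\times\,]0,\infty[$ is locally closed and its closure avoids the origin, so $W$ is locally closed. For a positive instance, $Z\times\{0\}\subset\partial W$. The origin then belongs to $\operatorname{cl}(\partial W)\cap W=\partial^2W$, so $W$ is not locally closed.

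These sets can also be given by explicit polynomials of degree at most 2. It suffices to add one coordinate for each gate of the circuit of $g$. This replaces the ambient space by the graph of a polynomial mapping, which is a closed homeomorphic copy of it. For openness, the complement is taken after this replacement.

For continuity, define
$$F(\tau,y):=\frac{\tau^{2M}}{\tau^{2M}+g(\tau,y)^2}\quad\text{if }\tau>0,\qquad F(\tau,y):=0\quad\text{if }\tau\le0.$$
This function is continuous outside $\{\tau=0\}$. For a positive instance, $F(\tau_l,y_l)=1$ while $F(0,0)=0$. For a negative instance, $0\le F\le\tau^M$ whenever $0<\tau\le\tau_*$ and $\|y\|\le1/\tau$. So $F$ is also continuous at every point of $\{\tau=0\}$.

For properness, define the polynomial mapping
$$G(u,s,y):=\big(s,\ y,\ u(us-1),\ u^{2M}g(s^2,y)\big).$$
For a positive instance, $G$ is bounded along the unbounded sequence $(\tau_l^{-1/2},\tau_l^{1/2},y_l)$, so it is not proper.

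For a negative instance, suppose that $G$ is bounded along a sequence tending to infinity. Then $s$ and $y$ are bounded, so $|u|\to\infty$. The third component gives $us\to1$. In particular $s\to0$, and $s\ne0$ for large indices. Lemma 5.1(b) now yields
$$|u^{2M}g(s^2,y)|\ge|u|^{2M}|s|^M=|us|^M|u|^M\to\infty,$$
a contradiction. So $G$ is proper. The circuits for $F$ and $G$ have polynomial size, by repeated squaring. □

The following examples show the role of the thresholds and of the order of the scales.

**Example 5.3.** The set $S=\{x\ge0\}\subset\mathbb R$ is closed, although its distance to its complement is zero. The relaxation of $\partial S=\operatorname{cl}(S)\cap\{x<0\}$ requires $x\le-t_0$, and also $|x-y|\le t_1$ for some $y\ge0$. This is impossible since $t_1<t_0$.

For $S=\{x>0\}$, the relaxation of $\partial S$ is satisfied by $x=0$ and $y=t_1$. Here one uses that the threshold $t_2$ for the inner copy of $S$ is smaller than the tolerance $t_1$.

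**Example 5.4.** Let $A=\{x>0,\ y=x\}$ and $B=\{x>0,\ y=0\}$ in $\mathbb R^2$. Then $\operatorname{cl}(A)\cap\operatorname{cl}(B)=\{0\}$, whereas $\operatorname{cl}(\operatorname{cl}(A)\cap B)=\emptyset$.

In the first expression, $A$ and $B$ both have level 2 and may approach the origin at the scale $t_2$. In the second, $B$ has the threshold $t_2$ and $\operatorname{cl}(A)$ has the much smaller tolerance $t_3$, which keeps them apart.

**Remark 5.5.** Theorem 1.1 concerns closures taken in all the variables; it makes no claim about fibrewise closures in a family. Corollary 1.2 uses existential descriptions of both $S$ and its complement, so it does not cover sets given only as projections.
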